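# Instability of the Ritz projection on bisection meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite element approximations of Poisson's equation on the shape regular meshes produced by adaptive bisection. Our main result shows that the $W^{1,p}$ and maximum norm estimates known for quasi-uniform and mildly graded meshes do not extend to this class. For every convex polytope in $\mathbb R^d$, $d\ge2$, every polynomial degree and every $p\neq2$, there is an initial triangulation on whose refinements the Ritz projection is not uniformly bounded in $W^{1,p}$. For $d\ge3$, the Galerkin solutions for a smooth load can blow up in the maximum norm while the mesh size tends to zero. The growth rates come arbitrarily close to those permitted by the inverse inequalities. The proof freezes an anisotropic tensor at one point and uses thin boxes to impose constraints on the discrete solution.

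**Key words.** Ritz projection, maximum norm estimates, graded meshes, bisection, anisotropic tensors.

**AMS subject classifications.** 65N30, 65N12, 65N50, 35J25

## 1. Introduction

On quasi-uniform meshes of a convex polygon or polyhedron, finite element solutions inherit pointwise bounds from the exact solution. The Ritz projection is stable in $W^{1,\infty}$ [7, 13, 16] and, up to a logarithm, in $L^\infty$ [14, 17]. Adaptive codes, however, produce meshes that are only shape regular. Eriksson [10] and Demlow, Leykekhman, Schatz and Wahlbin [6] obtained maximum norm estimates on graded meshes, provided that the mesh size varies slowly enough. Diening, Scharle and Süli [8] proved uniform Hölder bounds for linear elements on shape regular meshes, under a nonobtuseness condition.

To our knowledge, it has remained open whether such additional conditions can be dropped, in particular for meshes generated by bisection. The $L^2$-projection suggests that they might be. Strong grading can destroy its stability [5], but bisection meshes are graded mildly enough to preserve it in a wide range of cases [9]. We show that the answer for the Ritz projection is negative.

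Let $\Omega\subset\mathbb R^d$ be a bounded open convex polytope. An *initial triangulation* $\mathcal T_0$ is a conforming simplicial triangulation whose vertex ordering satisfies the matching condition of [20]. We write $\mathbb T(\mathcal T_0)$ for the family of its conforming refinements by newest vertex bisection, in the $d$-dimensional form described there. This family is shape regular. The largest and smallest element diameters of a mesh are denoted by $h_{\max}$ and $h_{\min}$.

Let $V(\mathcal T)\subset H_0^1(\Omega)$ be the Lagrange space of degree $k$. The Galerkin solution $u_{\mathcal T}\in V(\mathcal T)$ is given by

$$\int_\Omega K\nabla u_{\mathcal T}\cdot\nabla w=\int_\Omega fw,\qquad w\in V(\mathcal T). \tag{1.1}$$

For Poisson's equation, $K$ is the identity. The Ritz projection $\mathcal R_{\mathcal T}:W_0^{1,1}(\Omega)\to V(\mathcal T)$ is defined by $\int\nabla(u-\mathcal R_{\mathcal T}u)\cdot\nabla w=0$ for all $w\in V(\mathcal T)$.

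**Theorem 1.1 (Growth of the Galerkin solutions).** *Let $d\ge2$, $k\ge1$ and $\gamma>0$. There are an initial triangulation $\mathcal T_0$ of $\Omega$ and a ball $B\Subset\Omega$ with the following property. For every $\bar h>0$ there are $f\in C_c^\infty(B)$, $c>0$ and meshes $\mathcal T_N\in\mathbb T(\mathcal T_0)$, $N\geq1$, with*
$$h_{\max}(\mathcal T_N)\le\bar h,\qquad h_N\equiv h_{\min}(\mathcal T_N)\to0,$$
*such that the Galerkin solutions of Poisson's equation satisfy, for $2\le p\le\infty$,*

$$\|\nabla u_{\mathcal T_N}\|_{L^p}\ge c\,h_N^{\,\gamma-\frac d2+\frac dp},\qquad \|u_{\mathcal T_N}\|_{L^p}\ge c\,h_N^{\,\gamma+1-\frac d2+\frac dp}. \tag{1.2}$$

The energy estimate and the inverse inequalities give the opposite bounds with $\gamma=0$, in the second case for $d\ge3$ and $p\ge 2d/(d-2)$. These elementary bounds therefore have optimal exponents.

**Corollary 1.2.** *In each of the following cases there is an initial triangulation of $\Omega$ for which the statement holds.*

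1. *Given $p\in[1,\infty]$, $p\ne2$, the projections $\mathcal R_{\mathcal T}$, $\mathcal T\in\mathbb T(\mathcal T_0)$, are not uniformly bounded on $W_0^{1,p}(\Omega)$.*
2. *If $d\ge3$, no estimate $\|\mathcal R_{\mathcal T}u\|_{L^\infty}\le C(1+|\log h_{\min}|)^m\|u\|_{L^\infty}$ holds uniformly on $\mathbb T(\mathcal T_0)$.*
3. *Given $p>2$, there are one load $f\in C_c^\infty(\Omega)$ and a sequence of bisection meshes with $h_{\max}\to0$ along which $\|\nabla u_{\mathcal T}\|_{L^p}\to\infty$. The same holds for $\|u_{\mathcal T}\|_{L^p}$ if $d\ge3$ and $2d/(d-2)<p\le\infty$.*

The initial triangulation contains a very flat element, and we do not quantify how flat it must be. Its dependence on $p$ is unavoidable; see Remark 5.1. Theorem 3.1 gives the same conclusion for an arbitrary initial triangulation when $K$ is sufficiently anisotropic at a single point.

The freezing step in the proof of Theorem 3.1 comes from the work of Gergelits, Nielsen and Strakoš [12] on the spectrum of $\Delta^{-1}[\nabla\cdot(K\nabla u)]$. They disprove the boundedness of a resolvent by working in an arbitrarily small neighborhood of one point of continuity of $K$. They freeze the tensor there and separate its eigenvalues by means of thin boxes aligned with its eigenvectors. The Ritz projection is also scale invariant, and thin boxes appear in our setting too, where they force a finite element function to be nearly polynomial on prescribed flat sets, which we call plates. We then arrange the plates so that they carry energy from each scale to the next.

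The stiffness of flat elements and locking for anisotropic problems are classical phenomena [1, 2]. Thin connections are known to produce nonlocal effects in homogenization; see [4]. Our iteration is a three-annulus argument in the manner of Simon [19].

Section 2 analyzes the plates and their realization by meshes. Section 3 treats anisotropic tensors, and section 4 deduces Theorem 1.1. Corollary 1.2 is proved in section 5, and section 6 lists open problems. Two nondegeneracy statements are verified in the appendices.

## 2. Auxiliary results

We write $a(u,v)=\int\nabla u\cdot\nabla v$, and $\|\cdot\|$ denotes the $L^2$ norm. The ball of radius $r$ about the origin is $B_r$. We fix a smooth function $0\le\chi\le1$ that equals $1$ on $[0,1]$ and $0$ on $[3/2,\infty)$, and put $\chi_r(x)=\chi(|x|/r)$.

### 2.1. Bisection realizes every Lipschitz mesh size

We use two facts from [20, sections 2 and 5]; see [3] for $d=2$.

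- Up to translations and dilations, the descendants of $\mathcal T_0$ have finitely many shapes. An element of generation $g$ has diameter comparable to $2^{-g/d}$.
- If an element $T$ of generation $g$ is bisected and conformity is restored, then every new element $T'$ has generation at most $g+1$ and satisfies $\operatorname{dist}(T,T')\le C\operatorname{diam}T'$.

**Lemma 2.1.** *There is $\alpha\in(0,1]$, depending only on $\mathcal T_0$, with the following property. For every $H:\overline\Omega\to(0,\alpha]$ with Lipschitz constant at most $3$, some $\mathcal T\in\mathbb T(\mathcal T_0)$ satisfies*
$$\alpha H(y)\le\operatorname{diam}T\le H(y),\qquad y\in T\in\mathcal T.$$

*Proof.* As long as some element has $\operatorname{diam}T>\min_TH$, bisect it and restore conformity. The generations remain bounded, so the process terminates. An element $T'$ created in such a step satisfies
$$\max_{T'}H\le\min_TH+3\big(\operatorname{diam}T+\operatorname{dist}(T,T')+\operatorname{diam}T'\big)\le C\operatorname{diam}T'.$$
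For the elements of $\mathcal T_0$, the lower bound holds if $\alpha$ is small. ∎

### 2.2. Rigid plates carry energy to smaller scales

Let $\Pi=\{x_d=0\}$, and let $P$ be the space of polynomials of degree at most $k$ in $x_1,\dots,x_{d-1}$. Given $\rho\in(0,1)$ and $R>0$, define
$$A_j=\{\rho^{j+1/2}R<|x|<\rho^{j-1/2}R\},\qquad E_j(u)=\int_{A_j}|\nabla u|^2,$$
$$G=\{\rho^{3/2}R<|x|<\rho^{-3/2}R\},\qquad G'=\{\rho R<|x|<R/\rho\}.$$
The energy in $G$ is $E=E_{-1}+E_0+E_1$.

We will choose a compact set $\Gamma_0\subset\Pi\cap\{\rho R<|x|<R\}$ and put $\Gamma_j=\rho^j\Gamma_0$. The connected components of these sets are the *plates*. For $d=2$ a plate is an interval. For $d\ge3$ it consists of two $(d-1)$-dimensional discs joined by a segment.

Let $\Gamma$ be $\Gamma_0$ or $\Gamma_{-1}\cup\Gamma_0$. A function in $H^1(G)$ is *rigid on $\Gamma$* if, on each plate of $\Gamma$, its trace equals an element of $P$ almost everywhere with respect to the measure on $\Pi$. A *$(\Gamma,f)$-solution* is a function $u\in H^1(G)$, rigid on $\Gamma$, such that
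$$a(u,w)=\int fw\qquad\text{for all }w\in H_0^1(G')\text{ that are rigid on }\Gamma.$$

**Lemma 2.2.** *Given $\gamma>0$, one can choose $\rho$, $R$, $\Gamma_0$, a number $M\geq 1$ with $2M\le\rho^{-2\gamma}$, and $f_0\in C_c^\infty(A_0\setminus\overline{B_R})$ satisfying*

$$\Big|\int f_0u\Big|\le\tfrac12E(u)^{1/2},\qquad u\in H^1(G), \tag{2.1}$$

*so that the following hold.*

*(a) Every $(\Gamma_{-1}\cup\Gamma_0,0)$-solution satisfies $E_0\le ME_1+E/(20M)$.*

*(b) Every $(\Gamma_0,f_0)$-solution with $E\le1$ satisfies $E_1\ge1/M$.*

The proof occupies the next two subsections. By homogeneity we may assume $E\le1$ in (a) as well. We write $f=0$ in case (a) and $f=f_0$ in case (b). Constants implied by $\lesssim$ are independent of $\rho$ and $u$, and $o(1)$ tends to zero as $\rho\to0$, uniformly in $u$.

#### 2.2.1. Three or more dimensions

Here each plate acts as a lever: a polynomial of moderate size on one disc is very large on a small distant disc.

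Let $D(z,r)\subset\Pi$ be the closed disc with center $z$ and radius $r$. With fixed $\ell>3$ and $0<s<1/2$, put
$$L=\rho^{-\frac{d-2}{2k}},\quad R=L+1,\quad z_O=(L+\ell)e_1,\quad I=D(Le_1,s),\quad O=D(z_O,1).$$
Let $\Gamma_0$ consist of $I$, $\rho O$ and the segment joining their centers. The discs of $\Gamma_{-1}$ are then $\rho^{-1}I$ and $O$.

With $2^*=2d/(d-2)$, consider the Hilbert spaces
$$X=\{v\in L^{2^*}(\mathbb R^d):\ \nabla v\in L^2,\ v|_I\in P\},\qquad Y=\{w\in X:\ w|_O=0\},$$
with inner product $a$. For $v\in X$, expand the polynomial $p_v=v|_I$ about $Le_1$. Its coefficients are $\lesssim\|\nabla v\|$. Let $\lambda(v)$ be the coefficient of $(x_1-L)^k$.

Let $F_s$ be the element of $X$ of least energy that equals $1$ on $O$. It is orthogonal to $Y$. These objects depend on $\rho$ only through a translation. In Appendix A we choose $\ell$ and $s$ so that

$$\lambda(F_s)\ne0. \tag{2.2}$$

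Let $\psi\in X$ represent $\lambda$. It is nonzero and harmonic in the connected set $\mathbb R^d\setminus I$. Hence it is not constant on the ball of radius $1/2$ about $(L+2)e_1$. Choose a smooth $f_0$ supported in that ball with $\int f_0=0$ and $\int f_0\psi\neq0$. After multiplication by a constant independent of $\rho$, Poincaré's inequality gives (2.1).

*Localization.* The Sobolev–Poincaré inequality holds with a uniform constant on annuli whose radii have ratio at least $2$. After subtracting a constant, we may thus assume $\|u\|_{L^{2^*}(G)}\lesssim1$.

Let $\varphi$ equal $1$ on $A_0$, vanish outside $\{\rho^{3/4}R<|x|<\rho^{-3/4}R\}$, and be affine in $\log|x|$ in between. Then $\|\nabla\varphi\|_{L^d}=o(1)$, and $I$ and $O$ are the only discs that meet its support. Put $v=\varphi u\in X$. For $w\in X$, Hölder's inequality gives
$$a(v,w)-a(u,\varphi w)=\int\nabla\varphi\cdot(u\nabla w-w\nabla u)=o(1)\|\nabla w\|.$$

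Let $\xi(x)=\chi_\rho(x-\rho z_O)$. It is supported in the ball $B'\subset A_1\cap G'$ of radius $3\rho/2$ about $\rho z_O$. On $B'$ we have $|p_w|\lesssim L^k\|\nabla w\|$ and $|\nabla p_w|\lesssim L^{k-1}\|\nabla w\|$. Since $\rho^{(d-2)/2}L^k=1$, it follows that $\|\nabla(\xi p_w)\|\lesssim\|\nabla w\|$.

The function $\varphi w+\xi p_w$ is rigid on $\Gamma_0$, and also on $\Gamma_{-1}$ if $w\in Y$. Using it as a test function, we obtain

$$\Big|a(v,w)-\int fw\Big|\lesssim\big(E_1^{1/2}+o(1)\big)\|\nabla w\| \tag{2.3}$$

for $w\in Y$ in case (a), and for $w\in X$ in case (b).

*The leading coefficient.* On $\rho O$ the vector $(x-Le_1)/L$ tends uniformly to $-e_1$. Therefore $L^{-k}p_v=(-1)^k\lambda(v)+o(1)$ there. Since $u=p_v$ on $\rho O$, the scaled trace inequality gives
$$|\lambda(v)|\lesssim\|\nabla u\|_{L^2(B')}+\|u\|_{L^{2^*}(B')}+o(1).$$
Let $\bar u$ be the mean of $u$ over $A_1$. Then $\|u-\bar u\|_{L^{2^*}(A_1)}\lesssim E_1^{1/2}$, and $|\bar u|\,|B'|^{1/2^*}\lesssim(|B'|/|A_1|)^{1/2^*}=o(1)$. Hence

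$$|\lambda(v)|\lesssim E_1^{1/2}+o(1). \tag{2.4}$$

*Conclusion.* In case (b), take $w=\psi$ in (2.3). With (2.4) this gives $1\lesssim E_1^{1/2}+o(1)$.

In case (a), let $p'$ be the polynomial of $u$ on $\Gamma_{-1}$. It is $\lesssim\rho^{(d-2)/2}$ on $\rho^{-1}I$. Consequently $|\nabla p'|\lesssim\rho^{d/2}L^{k-1}=\rho/L$ near $O$. With $c=p'(z_O)$, we can write
$$v=cF_s+g+\chi_1(\cdot-z_O)(p'-c),\qquad g\in Y,$$
where the last term has energy $o(1)$ and vanishes on $I$. Taking $w=g$ in (2.3) gives $\|\nabla g\|\lesssim E_1^{1/2}+o(1)$. By (2.2) and (2.4), the same bound holds for $|c|$. Thus $E_0\le\|\nabla v\|^2\lesssim E_1+o(1)$.

The lemma follows by choosing first $M$ large and then $\rho$ small. ∎

#### 2.2.2. Two dimensions

In the plane we use two plates that approach each other and maintain a difference of potential across the gap.

Let $R=1$. With fixed $0<s<1/2$, define the following subsets of the $x_1$-axis:
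$$\Gamma_0=[-s,-2\rho]\cup[2\rho,s],\qquad I=[-s,s],\qquad O=\{|x_1|\ge2\}.$$
Let $\Sigma$ be the space of continuous functions on $I$ that are polynomials of degree at most $k$ on each half of $I$. Put
$$X=\{v\in H^1_{\rm loc}(\mathbb R^2):\ \nabla v\in L^2,\ v|_I\in\Sigma\},\qquad Y=\{w\in X:\ w|_O=0\}.$$

In polar coordinates with $|\theta|\le\pi$, let $\Theta=1-2|\theta|/\pi$ and $Z=\chi_s\Theta$. For locally $H^1$ functions with Lipschitz trace on $I$, define

$$\lambda(v)=\lim_{\delta\to0}\int_{|x|>\delta}\nabla v\cdot\nabla Z=\frac4\pi\int_0^s\frac{v(r,0)-v(-r,0)}r\,dr+\int_{|x|>s}\nabla v\cdot\nabla Z. \tag{2.5}$$

If $v|_I\in\Sigma$, then $|\lambda(v)|\lesssim\|\nabla v\|_{L^2(B_1)}$.

The function $F=\frac2\pi\operatorname{Re}\arcsin\frac{x_1+ix_2}2$ is harmonic off $O$ and equals $\pm1$ on the two rays of $O$. Let $F_s=F+z$, where $z$ has least energy subject to $z|_O=0$ and $(F+z)|_I\in\Sigma$. Then

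$$a(F_s,w)=0\quad\text{for all compactly supported }w\in Y. \tag{2.6}$$

Odd reflection from each half-plane shows that $F_s-\Theta=O(1/r)$ at infinity, with gradient $O(1/r^2)$. In Appendix B we choose $s$ so that

$$\lambda(F_s)\ne0. \tag{2.7}$$

Let $\psi\in X$ satisfy $a(w,\psi)=\lambda(w)$ for all $w\in X$. It is harmonic for $r>3/4$. We fix its additive constant so that $\psi=O(1/r)$ and $\nabla\psi=O(1/r^2)$ at infinity.

If $\psi$ were constant on $\{1<r<2\}$, it would vanish for $r>3/4$. Then (2.6) would give $\lambda(F_s)=a(\chi_1F_s,\psi)=0$, contrary to (2.7). We can therefore choose $f_0\in C_c^\infty(\{1<r<2\})$, independent of $\rho$, that satisfies (2.1) and $\int f_0\psi\ne0$.

Below we write
$$t=\rho^{1/2},\qquad\tau=\log(1/\rho),\qquad\sigma=E_1^{1/2}+\rho^{1/4},\qquad\varphi=\chi_{1/t}.$$

*The inner plates.* Let $p^\pm$ be the polynomials of $u$ on $\pm[2\rho,s]$. By the trace inequality, their nonconstant coefficients are $\lesssim1$. Write $p^\pm(0)=b\pm c$, and let $Q(x)=p^\pm(x_1)-p^\pm(0)$ for $\pm x_1\ge0$.

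Let $\bar u$ be the mean of $u$ over $\{t/2<r<t\}\subset A_1$. The trace and Poincaré inequalities on this annulus give $|c|+|b-\bar u|\lesssim\sigma$. Hence the function
$$v=(1-\chi_{t/2})(u-cZ)+\chi_{t/2}(b+Q)$$
satisfies
$$v|_I=b+Q\in\Sigma,\qquad\|\nabla v\|_{L^2(B_t)}\lesssim\sigma,\qquad v=u-cZ\ \text{ for }r\ge t.$$

Let $w$ be supported in $B_{2/t}$, with $w\in Y$ in case (a) and $w\in X$ in case (b). Then $(1-\chi_\rho)w$ is a permitted test function. Since $w$ is bounded on $I$, Poincaré's inequality in $B_{2\rho}$ shows that the gradient of this test function has norm $\lesssim\|\nabla w\|+\|w\|_{L^2(B_1)}$. Using $\int_{r>t}|\nabla Z|^2\lesssim\tau$, we obtain

$$\Big|a(v,w)-\int fw\Big|\lesssim\tau^{1/2}\sigma\big(\|\nabla w\|+\|w\|_{L^2(B_1)}\big). \tag{2.8}$$

For $w\in Y$, the last norm is $\lesssim\|\nabla w\|$.

The function $(1-\chi_\rho)Z$ is also a permitted test function, and it vanishes on the support of $f$. Thus $|\int_{r>t}\nabla u\cdot\nabla Z|\lesssim(\tau E_1)^{1/2}$. By (2.5), the disc $B_t$ contributes $O(t)$ to $\lambda(v)$. Therefore

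$$|\lambda(v)|\lesssim\tau\sigma. \tag{2.9}$$

*Case (b).* Extend $v$ from $B_{2/t}$ by inversion to $\tilde v\in X$, so that $\|\nabla\tilde v\|\lesssim\tau^{1/2}$. Then
$$a(v,\varphi\psi)=\lambda(v)-a(\tilde v,(1-\varphi)\psi)=\lambda(v)+O(t\tau^{1/2}).$$
Now (2.8) and (2.9) give $1\lesssim\tau\sigma$. For small $\rho$, this means $E_1\gtrsim\tau^{-2}$.

*Case (a).* Define $b',c',Q'$ from the two polynomials of $u$ on $\Gamma_{-1}$ in the same way as $b,c,Q$. The trace inequality at scale $1/\rho$ gives $|\nabla Q'|\lesssim\rho$ on $B_{1/\rho}$.

The function $u-b'-c'\Theta$ is harmonic in the upper and lower halves of $\{4<r<s/(2\rho)\}$. On the straight sides it is $O(\rho r)$. By local boundedness of harmonic functions with polynomial boundary data, the oscillation of $u$ on each of the two circles is $\lesssim1$. Hence $|c'|\lesssim1$, and $|u-b'-c'\Theta|\lesssim1$ on these circles. Comparison with the positive harmonic function
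$$\big((\rho r)^{1/2}+r^{-1/2}\big)\cos\Big(\frac{|\theta|}2-\frac\pi4\Big)$$
gives $|u-b'-c'\Theta|\lesssim\rho^{1/4}$ for $1/t\le r\le2/t$.

Consider, in $B_{2/t}$,
$$g=v-b'-c'F_s-(1-\chi_1)Q'.$$
Then $\varphi^2g\in Y$ and $\|g\nabla\varphi\|\lesssim\rho^{1/4}$. By (2.6) and (2.8),
$$\|\nabla(\varphi g)\|^2=a(g,\varphi^2g)+\|g\nabla\varphi\|^2\lesssim\tau^{1/2}\sigma\big(\|\nabla(\varphi g)\|+\rho^{1/4}\big)+\rho^{1/2}.$$
Thus $\|\nabla(\varphi g)\|\lesssim\tau^{1/2}\sigma$. Since $\lambda(g)=\lambda(v)-c'\lambda(F_s)$, (2.7) and (2.9) yield $|c'|\lesssim\tau\sigma$. The energies of $F_s$ and $Z$ in $A_0$ are $\lesssim\tau$, and we conclude that
$$E_0\lesssim\tau^3\big(E_1+\rho^{1/2}\big).$$

The lemma follows with $M=C\tau^3$, for $C$ large and then $\rho$ small. ∎

### 2.3. Flat elements behave like rigid plates

The data of Lemma 2.2 are now fixed, as are two constants $\alpha>0$ and $C_1\ge1$. For $0<\varepsilon\le h<1$ we use two sets of variables,
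$$x=Jy,\qquad J=\operatorname{diag}(1,\dots,1,\varepsilon).$$
Meshes are described in $y$, while annuli and energies refer to $x$. The map $J$ fixes the plates and does not increase distances.

Consider a conforming mesh whose image under $J$ covers $G$. We call it *$(h,\varepsilon)$-fitted to $\Gamma$* if every element $T$ with $JT\cap\overline{G'}\ne\emptyset$ has the following properties.

- **(F1)** $T$ contains a ball of radius $\alpha\operatorname{diam}T$, and the unit normals $\nu$ of its facets satisfy $|\nu_d|\ge\alpha$.
- **(F2)** $\operatorname{diam}T\le C_1h$. If $\operatorname{dist}(T,\Gamma)>C_1h$, then $\operatorname{diam}T\le C_1h\varepsilon$.
- **(F3)** If $\operatorname{dist}(T,\Gamma)\le h/C_1$, then $\operatorname{diam}T\ge h/C_1$.

Let $W$ be the space of continuous piecewise polynomials of degree at most $k$ on such a mesh.

**Lemma 2.3.** *For every sufficiently small $h$ there is $\varepsilon_*(h)\in(0,h]$ with the following property. If $\varepsilon\le\varepsilon_*(h)$, the mesh is $(h,\varepsilon)$-fitted to $\Gamma$, and $u\in W$, then on each plate of $\Gamma$ we have $|u-p|\le hE(u)^{1/2}$ for some $p\in P$.*

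*Proof.* We work in the variable $y=(y',y_d)$. Let $b=h/C_1$ and $z\in\Gamma$. The elements meeting the ball $B(z,b)$ have diameters comparable to $h$. Their facets therefore number at most $n_0=n_0(d,\alpha,C_1)$.

Put $\beta=\alpha/(4n_0)$. By (F1), the values $t$ for which $z+te_d$ lies within distance $\beta b$ of the hyperplane of a given facet form a set of length at most $2\beta b/\alpha$. These sets cannot cover $[-b/2,b/2]$. Hence, for some $|t|\le b/2$, the ball $B(z+te_d,\beta b)$ lies in a single element.

On $D(z,\beta b)$, the function $p_z(y')=u(y',t)$ is then an element of $P$. Integration in $y_d$ and the inverse inequality give

$$|u(y',0)-p_z(y')|\le b\,\|\partial_{y_d}u\|_{L^\infty(B(z,b))}\le C(h)\,\varepsilon^{1/2}E(u)^{1/2}. \tag{2.10}$$

Here we used $\partial_{y_d}=\varepsilon\partial_{x_d}$ and $dy=dx/\varepsilon$. In the variable $x$, (2.10) is an estimate across a thin box of height at most $\varepsilon b$.

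If $z,z'\in\Gamma$ and $|z-z'|\le\beta b/2$, then (2.10) bounds $p_z-p_{z'}$ on a disc of radius $\beta b/2$. By equivalence of norms on $P$, it bounds this difference on all of $\Gamma$, with a larger $C(h)$. A plate is compact and connected, so any two of its points are joined by a chain of at most $C(h)$ such steps. Thus a single polynomial approximates $u$ on the whole plate, with error at most $C(h)\varepsilon^{1/2}E(u)^{1/2}$. Choose $\varepsilon_*(h)$ so that $C(h)\varepsilon_*(h)^{1/2}\le h$. ∎

We can now transfer Lemma 2.2 to finite elements.

**Lemma 2.4.** *Let $h$ be sufficiently small, let $\varepsilon\le\varepsilon_*(h)$, and let the mesh be $(h,\varepsilon)$-fitted to $\Gamma$. Let $\tilde K$ be a measurable tensor that differs from the identity by at most $h$ on $G$. Suppose that $u\in W$ satisfies*
$$\int\tilde K\nabla u\cdot\nabla w\,dx=\int fw\,dx\qquad\text{for all }w\in W\text{ supported in }G'.$$

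*(a) If $\Gamma=\Gamma_{-1}\cup\Gamma_0$ and $f=0$, then $E_0\le ME_1+E/(10M)$.*

*(b) If $\Gamma=\Gamma_0$, $f=f_0$ and $E\le1$, then $E_1\ge1/(2M)$.*

*Proof.* Suppose that one of the statements fails for functions $u_n$ with parameters $h_n\to0$ and $\varepsilon_n$. We may assume that $u_n$ has mean zero on $G$ and that $E(u_n)\le1$, with equality in case (a). A subsequence converges to some $u$, weakly in $H^1(G)$ and strongly in $L^2(G)$. By Lemma 2.3 and compactness of the trace, $u$ is rigid on $\Gamma$.

*The limit is a $(\Gamma,f)$-solution.* Let $w\in C_c^\infty(G')$ agree with an element of $P$ near each plate, and let $\mathcal I_n$ denote Lagrange interpolation. For large $n$, (F2) shows that $\mathcal I_nw=w$ except on elements of diameter at most $C_1h_n\varepsilon_n$. On those elements
$$|\nabla_x(w-\mathcal I_nw)|\le\varepsilon_n^{-1}|\nabla_y(w-\mathcal I_nw)|\le Ch_n.$$
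Passing to the limit gives $a(u,w)=\int fw$.

Such functions $w$ are dense among the rigid functions in $H_0^1(G')$. Indeed, after subtracting cut-off polynomials, a rigid function has zero trace on the discs or intervals. The remaining parts of the plates are rims or endpoints and, for $d\ge3$, segments. These have codimension at least two, and hence zero capacity. The difference therefore belongs to $H_0^1(G'\setminus\Gamma)$.

*The energies in $A_0$ converge.* Take $\varphi\in C_c^\infty(G')$ with $0\le\varphi\le1$ and $\varphi=1$ near $\Gamma\cup\overline{A_0}$. The interpolation and inverse estimates give the superapproximation bound (cf. [15])
$$\|\varphi u_n-\mathcal I_n(\varphi u_n)\|_{H^1_y(T)}\le C\operatorname{diam}T\,\|u_n\|_{H^1_y(T)}.$$
The left side vanishes unless $\operatorname{diam}T\le C_1h_n\varepsilon_n$. Thus $\varphi u_n-\mathcal I_n(\varphi u_n)=O(h_n)$ in $H^1_x(G)$. Testing with $\mathcal I_n(\varphi u_n)$, we find
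$$\lim_{n\to\infty}\int\varphi|\nabla u_n|^2=\int f\varphi u-\int u\nabla u\cdot\nabla\varphi=\int\varphi|\nabla u|^2.$$
The last equality is the equation for $u$ tested with $\varphi u$. Hence $E_0(u_n)\to E_0(u)$.

By lower semicontinuity, $E(u)\le1$ and $E_1(u)\le\liminf E_1(u_n)$. In case (a) we obtain $E_0(u)\ge ME_1(u)+1/(10M)$. In case (b) we obtain $E_1(u)\le1/(2M)$. Both contradict Lemma 2.2. ∎

## 3. Tensors that are anisotropic at a single point

Let $\mathcal T_0$ be any initial triangulation, and let $T_*\in\mathcal T_0$. We call a unit vector $q$ *transversal* if it is not parallel to any facet of $T_*$ or of its descendants. This excludes only finitely many hyperplanes.

**Theorem 3.1.** *Let $q$ be transversal and $\gamma>0$. There is $\kappa_0$, depending only on $\mathcal T_0,T_*,q,k,\gamma$, with the following property. Let $K$ be a bounded, measurable, symmetric and uniformly positive definite tensor. Assume that $K$ is continuous at an interior point $y_0$ of $T_*$, and that $K(y_0)$ is a positive multiple of*
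$$\mathrm{Id}+(\kappa-1)qq^T,\qquad\kappa\ge\kappa_0.$$
*Then, for every $\bar h>0$ and every ball $B\subset T_*$ centered at $y_0$, there are $f\in C_c^\infty(B)$, $c>0$ and meshes $\mathcal T_N\in\mathbb T(\mathcal T_0)$ with $h_{\max}\le\bar h$ and $h_N\to0$ for which the solutions of (1.1) satisfy (1.2).*

*Proof.* Take the data of Lemma 2.2. Decrease the constant $\alpha$ of Lemma 2.1 so that (F1) holds for $T_*$ and all its descendants, in coordinates with $q=e_d$. Put
$$C_1=\max\{2R/\rho,\ 2/(\alpha\rho R)\}.$$
Fix $h\le1/2$ so small that Lemma 2.4 applies and that $C_1h$ is smaller than the distance from $\partial G'$ to $\bigcup_{j\in\mathbb Z}\Gamma_j$. Define $\kappa_0=\varepsilon_*(h)^{-2}$ and $\varepsilon=\kappa^{-1/2}$.

*Freezing the tensor.* Translate $y_0$ to the origin, and normalize $K$ so that $K(0)=J^{-2}$. Magnify the domain by a factor $1/r$, call the new variable $y$, and put $x=Jy$. In the variable $x$ the tensor is $\tilde K=JKJ$.

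For small $r$, the ball $\{|x|\le\rho^{-3/2}R\}$ corresponds to a subset of $B$. By continuity, $\tilde K$ differs from the identity by at most $h$ on this ball. We also require $rR/\rho\le\min\{\alpha,\bar h\}$. Choose the load $f$ that becomes $f_0$ in the variable $x$.

*The meshes.* Let $\Gamma_*=\bigcup_{j\ge0}\Gamma_j$, and define
$$H(y)=h\varepsilon|x|+\big(h|x|-\operatorname{dist}(y,\Gamma_*)\big)_+,\qquad H_N=\max\big\{h\varepsilon\rho^{N+1}R,\ \min\{H,R/\rho\}\big\}.$$
The function $H_N$ has Lipschitz constant at most $3$. Lemma 2.1, rescaled, gives a mesh $\mathcal T_N$ with element diameters between $\alpha H_N$ and $H_N$. In the original variables $h_{\max}\le\bar h$, and $h_N$ is comparable to $\rho^N$.

Let $0\le j\le N$. We claim that $\rho^{-j}\mathcal T_N$ is $(h,\varepsilon)$-fitted to $\Gamma=\Gamma_0$ if $j=0$, and to $\Gamma=\Gamma_{-1}\cup\Gamma_0$ if $j\ge1$. Property (F1) holds by the choice of $\alpha$. On $\rho^j\overline{G'}$ we have $H_N=H$, and the formula for $H$ keeps its form under the dilation. For $x\in\overline{G'}$ it gives the following bounds.

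- In all cases $H\le2hR/\rho$.
- If $\operatorname{dist}(y,\Gamma)>C_1h$, the positive part vanishes, and $H\le h\varepsilon R/\rho$.
- If $\operatorname{dist}(y,\Gamma)\le h/C_1$, then $H\ge h\rho R/2$.

These imply (F2) and (F3).

*Iteration.* Let $u_N=u_{\mathcal T_N}$ and $E_j=E_j(u_N)$. Testing (1.1) with $u_N$ and using (2.1), we get $\frac12E\le\frac12E^{1/2}$, so $E\le1$. Lemma 2.4(b) gives
$$E_1\ge\frac1{2M}\ge\frac{E_0}{2M}.$$
Since $f_0$ vanishes in $B_R$, Lemma 2.4(a) applies at the levels $1\le j\le N$ and gives
$$E_j\le ME_{j+1}+\frac{E_{j-1}+E_j+E_{j+1}}{10M}.$$
If $E_{j-1}\le2ME_j$, this implies $\frac7{10}E_j\le\frac{11}{10}ME_{j+1}$, and so $E_j\le2ME_{j+1}$. By induction,

$$E_N^{1/2}\ge(2M)^{-N/2}\ge\rho^{\gamma N}. \tag{3.1}$$

Let $U_N$ be the union of the elements that meet $A_N$. With constants independent of $N$, we have $|U_N|\le C\rho^{dN}$ and, by the inverse inequality,
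$$\|\nabla u_N\|_{L^2(U_N)}\le C\rho^{-N}\|u_N\|_{L^2(U_N)}.$$
Hölder's inequality on $U_N$ and (3.1) now give both estimates in (1.2). ∎

The threshold $\kappa_0$ does not depend on the values of $K$ away from $y_0$. This allows us to pass to the Laplacian.

## 4. Proof of Theorem 1.1

Subdivide $\partial\Omega$ barycentrically, and join the resulting simplices to a point $\omega\in\Omega$. In each element, order the boundary vertices by the dimension of the corresponding face of $\Omega$, and put $\omega$ last. Neighboring elements then differ in exactly one vertex, which occupies the same position in both. They are reflected neighbors in the sense of [20], so we obtain an initial triangulation $\mathcal T_0(\omega)$.

Fix a boundary simplex $S$ with inner unit normal $q$. We first choose $z$ in the relative interior of $S$ and $t>0$ so that $z+tq\in\Omega$ and $q$ is transversal for
$$T_*=\operatorname{conv}(S,z+tq).$$
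Start with any such $z_0$ and $t$ for which $z_0+tq\in\Omega$. The shear that fixes $S$ and sends $z+tq$ to $z_0+tq$ preserves bisection. It maps the vector $q$ to $q+(z_0-z)/t$. As $z$ varies near $z_0$, these vectors fill an open part of an affine hyperplane that misses the origin. Almost every such $z$ therefore avoids the finitely many excluded linear hyperplanes.

Let $\kappa_0$ be given by Theorem 3.1 for $\mathcal T_0(z+tq)$, and let $\varepsilon=\kappa_0^{-1/2}$. Let $\Psi:\overline\Omega\to\overline\Omega$ be the piecewise affine homeomorphism that fixes the boundary and moves $z+tq$ to $z+\varepsilon tq$. It maps bisection meshes to bisection meshes and preserves the Lagrange spaces. It pulls Poisson's equation back to (1.1) with
$$K=\det(D\Psi)\,(D\Psi)^{-1}(D\Psi)^{-T}.$$
On $T_*$ this tensor equals $\varepsilon\big(\mathrm{Id}+(\varepsilon^{-2}-1)qq^T\big)$, so Theorem 3.1 applies.

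The resulting loads are supported in a fixed ball inside $T_*$, where $\Psi$ is affine. They thus remain smooth under the change of variables, and the ball can be taken so small that its image lies in a ball $B\Subset\Omega$. Since $\Psi$ is bi-Lipschitz, all norms and element diameters change by bounded factors. Theorem 1.1 follows with $\mathcal T_0=\mathcal T_0(z+\varepsilon tq)$. ∎

## 5. Consequences for the Ritz projection

*Proof of Corollary 1.2.* In each case choose $\gamma$ so small that the relevant exponent in (1.2) is negative.

Since $\Omega$ is convex and $f$ is bounded, the exact solution $u$ is Lipschitz. Moreover, $u_{\mathcal T}=\mathcal R_{\mathcal T}u$. This proves statement 2, and statement 1 for $p>2$.

For $p<2$, choose $p_1\in(p,2)$, with conjugate exponent $p_1'$. On a bounded convex domain, $-\Delta:W_0^{1,m}\to W^{-1,m}$ is an isomorphism for every $1<m<\infty$ [11]. For $w\in C_c^\infty(\Omega)$,
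$$|a(u_{\mathcal T},w)|=|a(u_{\mathcal T},\mathcal R_{\mathcal T}w)|=\Big|\int f\,\mathcal R_{\mathcal T}w\Big|\le C\|\mathcal R_{\mathcal T}\|_{W_0^{1,p}\to W_0^{1,p}}\|\nabla w\|_{L^{p_1}}.$$
Uniform boundedness of the projections would therefore bound $\|\nabla u_{\mathcal T}\|_{L^{p_1'}}$, contrary to (1.2).

For statement 3, Theorem 1.1 provides loads $f_n\in C_c^\infty(B)$ and meshes with $h_{\max}\le1/n$ for which the norm in question exceeds $n\|f_n\|_{C^n}$. The corresponding discrete solution operators are not equicontinuous on the Fréchet space of smooth functions supported in $\overline B$. By the Banach–Steinhaus theorem they are unbounded at some $f$. Passing to a subsequence completes the proof. ∎

**Remark 5.1.** For a fixed $\mathcal T_0$, a standard argument gives stability for $p$ close to $2$. Let $\mathcal S$ be the Scott–Zhang projection onto $V(\mathcal T)$. The form
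$$b(u,v)=a(\mathcal Su,\mathcal Sv)+a(u-\mathcal Su,v-\mathcal Sv)$$
is uniformly bounded on $W_0^{1,p}\times W_0^{1,p'}$, and $b(u,u)\ge\frac12\|\nabla u\|^2$. Shneiberg's theorem [18] extends the invertibility of the associated operator from $p=2$ to nearby exponents, with bounds depending only on these constants. Since $b(\mathcal R_{\mathcal T}u,v)=a(u,\mathcal Sv)$, stability follows. Thus $\mathcal T_0$ must depend on $p$ in Corollary 1.2. By the Sobolev embedding, the blow-up of $\|u_{\mathcal T}\|_{L^\infty}$ for smooth loads cannot occur when $d=2$.

## 6. Open problems

The threshold $\kappa_0$ comes from a compactness argument, and the proof gives no realistic value for it. It would be useful to know how much anisotropy is needed, and whether the meshes selected by the usual error estimators can exhibit the instability.

Our results also do not decide the case of the Laplacian with a prescribed well-shaped initial mesh, such as the Kuhn triangulation of a cube. They show that a stability proof for that case must use more than shape regularity and the grading inherent in bisection.

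## Appendix A. Technical details about the condition (2.2)

Translate the center of $I$ to the origin, and let $F$ be the capacitary potential of $O$. Along the $x_1$-axis outside $O$, this function is positive and analytic and tends to zero at infinity. Its $k$th derivative therefore vanishes on no interval. Choose $\ell>3$ so that $\partial_1^kF(0)\ne0$.

Let $p$ be the Taylor polynomial of $F$ of degree $k$ at the origin. The function $F_s-F$ has least energy among all $z$ with $z|_O=0$ and $(F+z)|_I\in P$. Comparison with $z=-\chi_s(F-p)$ gives
$$\|\nabla(F_s-F)\|\le Cs^{k+d/2}.$$
By the scaled trace and Sobolev inequalities, the mean of $|F_s-F|$ over $I$ is at most $Cs^{k+1}$. The same bound holds for the mean of $|F_s-p|$, and $F_s-p$ is a polynomial on $I$. Its coefficients of degree $k$ are thus $O(s)$. Consequently
$$\lambda(F_s)=\frac{\partial_1^kF(0)}{k!}+O(s),$$
which is nonzero for small $s$. ∎

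## Appendix B. Technical details about the condition (2.7)

First consider $I$, $\Sigma$, $X$ and $\lambda$ with $s=1$. For $g\in C^1(I)$, let $z_g$ be the function of least energy on $\mathbb R^2$ with $g+z_g|_I\in\Sigma$. Up to a constant, it is characterized by this condition together with orthogonality to $X$. Its energy norm and the Lipschitz constant of its trace are at most $C\|g\|_{C^1}$. Hence $\Phi(g)=\lambda(z_g)$ is a bounded linear functional on $C^1(I)$. By symmetry it vanishes on even functions.

We claim that $\Phi\ne0$. Choose $\mu\in C_c^\infty(0,1)$ with
$$\int_0^1\mu=1,\qquad\int_0^1x^i\mu=0\quad(1\le i\le k),$$
and extend it to an odd function. Let $z$ be its logarithmic potential, so that $-\Delta z$ is the measure $\mu\,dx_1$ on $I$. Then $z$ has finite energy and a smooth trace. It is orthogonal to $X$, because $\mu$ annihilates $\Sigma$. For $g=-z|_I$ we therefore have $z_g=z$ and
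$$\Phi(g)=\int_I\mu Z=2.$$
By density of the polynomials there is a least $m$ with $\Phi(x^m)\ne0$, and this $m$ is odd.

Now let $s$ be small. The constants below are independent of $s$. Comparison with the competitor $-\chi_sF$ gives $\|\nabla(F_s-F)\|\le Cs$. Since $F$ is harmonic in $B_2$, the functional
$$w\mapsto a(F_s,\chi_1w)=a(F_s-F,\chi_1w)$$
is defined on all functions of finite energy. By (2.6) it vanishes on $X$, and in particular on constants. Poincaré's inequality shows that its norm is at most $Cs$.

Let $z$ represent this functional. Then $z$ is orthogonal to $X$, the function $U_s=F_s-z$ is harmonic in $B_1$, and
$$\|\nabla(U_s-F)\|_{L^2(B_1)}\le Cs.$$
We have $\lambda(U_s)=0$, because $Z\in W^{1,1}$ has compact support in $B_1$. Moreover, $z(s\,\cdot)=z_g$ for $g(x)=U_s(sx,0)$. By scale invariance, interior estimates and Taylor's formula,
$$\lambda(F_s)=\Phi(g)=s^m\Big(\frac{\partial_1^mF(0)}{m!}\,\Phi(x^m)+O(s)\Big).$$
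All odd Taylor coefficients of the arcsine are positive. Hence $\lambda(F_s)\ne0$ for small $s$. ∎
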